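\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}

\title{Transience of the frog model on Galton--Watson trees\\ and on graphs with anchored expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frog model, random walks on a graph wake the sleeping particles they find, and these start
random walks of their own. We show that on every supercritical Galton--Watson tree the model is
transient when the density of particles is small, as conjectured by M\"uller and Wiegel. The tree may
have leaves, and no moment condition is imposed. We prove the same on every graph of bounded degree
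with anchored expansion, where the density may even be infinite if the particles are gathered in
rare piles. By contrast, branching random walk on these graphs can be recurrent at every positive
density.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph with a root $\rho$. The frog model on $G$
starts with one particle awake at $\rho$ and a finite number $\eta(v)$ of particles asleep at each
other vertex $v$. Particles that are awake follow independent simple random walks in discrete time,
and they wake all particles at the vertices they visit. As usual, we call the particles frogs. We
always assume that the counts $\eta(v)$ are independent of each other and of the walks. They need not
be identically distributed.

The model is \emph{transient} if frogs make only finitely many visits to $\rho$, and \emph{recurrent}
otherwise. We say that $G$ has a \emph{transient phase} if there is $\mu>0$ such that the model is
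a.s.\ transient whenever $\EE\eta(v)\le\mu$ for all $v$. The lattices $\mathbb Z^d$ have no transient
phase \cite{AMPR}. Regular trees of degree at least three do have one, and with Poisson counts they
become recurrent at high density \cite{HJJ2}. Michelen and Rosenberg extended this picture to
nonamenable trees of bounded degree \cite{MR1}, and to Galton--Watson trees in which every vertex has
at least two children and the offspring distribution satisfies a moment condition \cite{MR2}. In all
these results, transience comes from nonamenability through a comparison with branching random walk.

Once vertices may have zero or one child, a Galton--Watson tree contains arbitrarily large traps, in
the form of finite subtrees or long paths. It is then amenable, and the comparison fails at every
density. M\"uller and Wiegel \cite{MW} studied this case. They found a transient phase for a class of
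bounded offspring distributions and conjectured that there always is one. Our first result proves their
conjecture.

\begin{theorem}\label{thm:gw}
Let $T$ be a Galton--Watson tree whose offspring distribution has mean in $(1,\infty]$. There is
$\mu>0$, depending only on this distribution, with the following property. For almost every infinite
realization of $T$, the frog model on $T$ is a.s.\ transient whenever $\EE\eta(v)\le\mu$ for all $v$.
\end{theorem}

The method is not confined to trees or to small means. Write $\partial S$ for the set of edges with
exactly one endpoint in $S$. The \emph{anchored expansion constant} of $G$ \cite{BLS} is
\[
\iota(G)=\lim_{n\to\infty}\inf\Bigl\{\frac{|\partial S|}{|S|}\colon \rho\in S,\ S\text{ connected},\
n\le |S|<\infty\Bigr\}.
\]
Let $f(0)=0$ and $f(n)=ne^{-\sqrt{\log n}}$ for $n\ge1$.

\begin{theorem}\label{thm:piles}
Let $G$ be either
\begin{itemize}
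\item[(i)] a graph of maximum degree $D<\infty$ with $\iota(G)>0$, or
\item[(ii)] almost any infinite realization of a supercritical Galton--Watson tree whose offspring
variable $\xi$ satisfies $\EE\xi^{c\xi}<\infty$ for some $c>0$.
\end{itemize}
There is $\varepsilon>0$ such that the frog model on $G$ is a.s.\ transient whenever
$\EE f(\eta(v))\le\varepsilon$ for all $v$. It depends only on $D$ and $\iota(G)$ in case (i), and
only on the law of $\xi$ in case (ii).
\end{theorem}

Since $f(n)\le n$, these graphs have a transient phase. Since $f(n)/n\to0$, they also admit transient
i.i.d.\ models of any finite mean $\mu$: take $N$ large and put $N$ frogs at each site with
probability $\mu/N$. The mean can be infinite too, as when $\PP[\eta(v)=n]=\delta/n^2$ for $n\ge1$
with $\delta$ small. Case (ii) includes Poisson offspring. Case (i) includes every infinite cluster of
supercritical Bernoulli bond percolation on a nonamenable transitive graph, because Hermon and
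Hutchcroft \cite{HH} showed that all these clusters a.s.\ have $\iota>0$. We prove
Theorem~\ref{thm:gw} in \S\ref{sec:proofs} and Theorem~\ref{thm:piles} in \S\ref{sec:ext}.

Our starting point is an idea of Johnson and Rolla \cite{JR}, who showed that the model on a regular
tree can be transient with arbitrarily large or infinite mean. They discard time, treat the frogs from
one site as a batch, and let the batch reproduce only once at each site it reaches. Their purpose was
to control large piles of frogs on a homogeneous graph. We find that the same accounting controls
large traps in an inhomogeneous graph, and that it can handle piles and traps together. In place of
their weight function, which relies on the symmetry of the tree, we use the number of sites that a
random walk sees before its last visit to the root.

The random walk estimates also have precedents. For Galton--Watson trees, related bounds on
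regeneration times and distances appear in \cite{Piau,DGPZ}, and our count of unvisited children
resembles the proof of anchored expansion by Chen and Peres \cite{CP}. We use the square root of a
harmonic function as a supersolution, a standard device in the theory of Hardy inequalities
\cite{KPP}. For general graphs we use the decomposition that Vir\'ag \cite{Virag} introduced to prove
positive speed under anchored expansion.

\section{Proofs}\label{sec:proofs}

On a fixed graph, let $P_v$ and $E_v$ refer to a single simple random walk $(X_n)$ started at $v$. For
the walk started at the root, define
\[
\R=\bigl\{X_m\colon m\le n\text{ for some $n$ with }X_n=\rho\bigr\}.
\]
This is a connected set containing $\rho$. On an infinite graph it is a.s.\ finite exactly when the
walk is transient. If the root has no neighbors, we set $\R=\{\rho\}$.

The usual proof of transience lets a frog wake new frogs at every step, even at sites that have
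already been emptied (see \cite{HJJ1,HJJ2,MR1}). A line of descent of length $n$ then has weight
$(1+\mu)^n$, and this outgrows the cost of staying in a large trap. We will instead follow a shortest
sequence of sites whose batches wake one another. Joining the paths of the frogs involved gives one
random walk path, on which each site is charged at most once. The exponent $n$ is thereby replaced
by $|\R|$, and what we need is the following estimate.

\begin{lemma}\label{lem:gw}
For every Galton--Watson tree with mean offspring in $(1,\infty]$, there is $c>0$ such that
$\EE\bigl[E_\rho e^{c|\R|}\bigr]<\infty$, where the outer expectation is over the tree.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:gw} assuming Lemma~\ref{lem:gw}]
Let $\mu=e^c-1$. Almost every tree satisfies $E_\rho(1+\mu)^{|\R|}<\infty$. Fix an infinite tree with
this property, and note that random walk on it is transient. Suppose that $\EE\eta(v)\le\mu$ for
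all $v$.

Sample the path of every frog in advance, whether or not it will wake. Write $x\to y$ if $y$ lies on
the path of some frog starting at $x$. The frogs at $y$ wake only if a directed path of arrows leads
from $\rho$ to $y$. Let $Y$ be the set of vertices $y\ne\rho$ that can be reached in this way and
satisfy $y\to\rho$. Each site holds finitely many frogs, and each frog a.s.\ visits $\rho$ finitely
often. It is therefore enough to show that $Y$ is a.s.\ finite.

A \emph{chain} is a sequence $x=(x_1,\dots,x_k)$ of $k\ge1$ distinct vertices other than $\rho$. We
put $x_0=x_{k+1}=\rho$. For $0\le i\le k$, let $F_i=\{x_l\colon i+2\le l\le k\}$ and
\[
h_i(x)=P_{x_i}\bigl[\text{the walk reaches $x_{i+1}$ without having visited $F_i$}\bigr].
\]
Let $A_i(x)$ be the event that some frog starting at $x_i$ reaches $x_{i+1}$ without having visited
$F_i$.

Given $y\in Y$, take a shortest directed path $\rho=x_0\to x_1\to\dots\to x_k=y$. Its vertices are
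distinct, and there is no arrow from $x_i$ to a vertex of $F_i$. Hence $A_0(x),\dots,A_k(x)$ all
occur. For a fixed chain these events are independent, since they concern the frogs at distinct sites.
We have $\PP[A_0(x)]=h_0(x)$, and a union bound gives $\PP[A_i(x)]\le\mu h_i(x)$ for $1\le i\le k$.
Different vertices of $Y$ give different chains, so
\begin{equation}\label{eq:chains}
\EE|Y|\le\sum_{k\ge1}\ \sum_{x=(x_1,\dots,x_k)}\mu^k\,h_0(x)\cdots h_k(x).
\end{equation}

Say that a walk from $\rho$ \emph{traces} $x$ if it visits all of $x_1,\dots,x_k$, its first visits to
them occur in this order, and it visits $\rho$ at some later time. By the strong Markov property,
\begin{equation}\label{eq:trace}
h_0(x)\cdots h_k(x)=P_\rho[\text{the walk traces }x].
\end{equation}
A traced chain is a subset of $\R$ listed in order of first visit. Thus the walk traces at most
$\binom{|\R|}{k}$ chains of length $k$, and \eqref{eq:chains} yields
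\[
\EE|Y|\le E_\rho\sum_{k\ge1}\binom{|\R|}{k}\mu^k\le E_\rho(1+\mu)^{|\R|}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gw}]
We will single out vertices next to which the walk can easily escape to infinity. We show that a walk
that visits many of them is unlikely to return to the root, and then that a walk that visits many
vertices is likely to visit many of them.

Let $\xi$ have the offspring distribution. Choose an integer $K$ and a number $a>0$ such that
$\EE[\xi\1\{\xi\le K\}]\ge1+2a$. For $y\ne\rho$, let $\beta(y)$ be the probability that a walk from
$y$ never visits the parent of $y$. This is a function of the subtree consisting of $y$ and its
descendants, and it is positive if that subtree is transient. A supercritical Galton--Watson tree is
a.s.\ transient when it is infinite \cite{Lyons}; for infinite mean this follows by truncation and
Rayleigh monotonicity. So there is $\delta\in(0,1)$ such that a Galton--Watson subtree has
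$\beta\ge\delta$ with probability at least $\delta$. Call a vertex \emph{leaky} if it has at most $K$
children and one of them satisfies $\beta\ge\delta$.

First fix the tree, and let $g(x)=P_x[X_n=\rho\text{ for some }n\ge0]$. This function is positive and
superharmonic, with $g(\rho)=1$. If $y$ is a child of $x$, then $g(y)=(1-\beta(y))g(x)$. For a walk
started at $x$, put $u=g(X_1)/g(x)$, so that $E_xu\le1$. Then
\[
E_x\sqrt u=\tfrac12+\tfrac12E_xu-\tfrac12E_x(1-\sqrt u)^2\le1-\tfrac12E_x(1-\sqrt u)^2\le 1.
\]
If $x$ is leaky, then with probability at least $1/(K+1)$ we have $u\le1-\delta$, and hence
$1-\sqrt u\ge\delta/2$. In this case
\[
E_x\sqrt u\le\gamma:=1-\frac{\delta^2}{8(K+1)}.
\]
Let $L_n$ be the number of times $t<n$ at which $X_t$ is leaky. We have shown that
$\gamma^{-L_n}\sqrt{g(X_n)}$ is a nonnegative supermartingale. Under $P_\rho$ it starts at $1$, so the
maximal inequality gives
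\begin{equation}\label{eq:leaky}
P_\rho\bigl[X_n=\rho\text{ and }L_n\ge\ell\text{ for some }n\bigr]\le\gamma^{\ell},\qquad \ell\ge0.
\end{equation}

Now average over the tree. We generate it along with the walk, revealing the number of children of a
vertex when the walk first arrives there. Let $v_1=\rho,v_2,\dots$ be the vertices in order of
discovery, and let $\xi_i$ be the number of children of $v_i$. If only finitely many vertices are
discovered, extend the sequence $(\xi_i)$ with independent copies of $\xi$. The $\xi_i$ are then
i.i.d. For $r\ge2$, Hoeffding's inequality shows that
\begin{equation}\label{eq:children}
\sum_{i=1}^r\xi_i\1\{\xi_i\le K\}\ge(1+a)r
\end{equation}
except with probability at most $e^{-2a^2r/K^2}$.

Suppose that $v_r$ exists and \eqref{eq:children} holds, and stop the walk on its arrival at $v_r$.
Exactly $r-1$ children of $v_1,\dots,v_r$ have been visited. Therefore at least $ar/K$ of the vertices
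$v_1,\dots,v_r$ have at most $K$ children and have an unvisited child. Choose one such child for each.
Given everything revealed so far, the subtrees at the chosen children are independent Galton--Watson
trees, and each makes its parent leaky with probability at least $\delta$. By the Chernoff bound, at
least $a\delta r/(2K)$ of $v_1,\dots,v_r$ are leaky, except with conditional probability at most
$e^{-a\delta r/(8K)}$.

If $|\R|\ge r$, then $v_r$ exists and the walk returns to $\rho$ after discovering it. Combining the
last two paragraphs with \eqref{eq:leaky}, we get
\[
\EE\bigl[P_\rho[|\R|\ge r]\bigr]\le e^{-2a^2r/K^2}+e^{-a\delta r/(8K)}+\gamma^{a\delta r/(2K)}.
\]
The right-hand side decays exponentially in $r$, which proves the lemma.
\end{proof}

\begin{remark}
Here is why branching random walk cannot give Theorem~\ref{thm:gw}. If each particle creates an
average of $\mu$ new particles at every step, the expected number at the root at time $n$ is
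$(1+\mu)^nP_\rho[X_n=\rho]$. When $\PP[\xi\le1]>0$, almost every infinite tree contains arbitrarily
large finite sets with at most two boundary edges. The spectral radius of the walk is then $1$
(see \cite[Chapter~6]{LP}), so these expectations grow exponentially along even times for every
$\mu>0$. In fact the branching random walk is recurrent \cite{GM}. The difference is that a branching
random walk can reproduce forever inside a trap with $r$ vertices, whereas the trap contributes a
factor of at most $(1+\mu)^r$ to our bound.
\end{remark}

\section{Extensions of the method}\label{sec:more}\label{sec:ext}

The proof of Theorem~\ref{thm:gw} used nothing about the graph except an exponential moment of $|\R|$.
Anchored expansion provides one as well.

\begin{lemma}\label{lem:anchored}
If $G$ has maximum degree $D$ and $\iota=\iota(G)>0$, then $E_\rho e^{c|\R|}<\infty$ for
$c=(\iota/D)^3/108$.
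\end{lemma}

Hence the model on such a graph is transient when all the means are at most $(\iota/D)^3/108$. To
allow large means, we use the observation of \cite{JR} that a big pile wastes most of its frogs on
nearby sites. We let each pile wake a whole ball around itself. A short link from a pile then costs
little, because its probability is at most the probability that the pile exists. Long links remain
expensive, but in a shortest chain they must start far apart, so there are few of them.

\begin{proof}[Proof of Theorem~\ref{thm:piles} assuming Lemma~\ref{lem:anchored}]
Define the weight of a set of vertices by
\[
w(S)=\sum_{v\in S}\bigl(1+2\deg v\log\deg v\bigr).
\]
We claim that
\begin{equation}\label{eq:weight}
E_\rho e^{c_0w(\R)}<\infty
\end{equation}
for some $c_0>0$ depending only on the data named in the theorem. In case (i) this follows from
Lemma~\ref{lem:anchored}. In case (ii), use the variables $\xi_i$ from the proof of
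Lemma~\ref{lem:gw}, and put $w_i=1+2(\xi_i+1)\log(\xi_i+1)$. These are i.i.d.\ with an exponential
moment. The set $\R$ consists of the first $|\R|$ vertices discovered, so for any $b>0$,
\[
\EE\bigl[P_\rho[w(\R)>t]\bigr]\le\EE\bigl[P_\rho[|\R|>bt]\bigr]+\PP\Bigl[\sum_{i\le bt}w_i>t\Bigr].
\]
For small $b$, both terms decay exponentially in $t$, by Lemma~\ref{lem:gw} and the Chernoff bound.
Thus \eqref{eq:weight} holds for almost every tree. In both cases it implies that random walk on $G$
is transient.

Give each edge $xy$ the length $\log(\deg x\cdot\deg y)\ge\log2$, and let $d$ be the resulting path
metric. A random walk follows a given path of total length $L$ with probability at least $e^{-L}$.
Sort the piles by size into the classes
\[
I_0=[1,e^4),\qquad I_j=\bigl[e^{2^{j+1}},e^{2^{j+2}}\bigr)\quad\text{for }j\ge1.
\]
If $x\ne\rho$ and $\eta(x)\in I_j$, let $m(x)=2^j$ and $B(x)=\{y\colon d(x,y)\le m(x)\}$. Then
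$e^{m(x)}\le e\sqrt{\eta(x)}\le e^{3/2}f(\eta(x))$. So the assumption $\EE f(\eta(x))\le\varepsilon$
gives
\begin{equation}\label{eq:moments}
\EE\bigl[e^{m(x)};\ \eta(x)\ge1\bigr]\le5\varepsilon,\qquad
\EE\bigl[\eta(x);\ \eta(x)\in I_j\bigr]\le\mu_j:=\varepsilon\exp\bigl(2^{1+j/2}\bigr).
\end{equation}

To the arrows of \S\ref{sec:proofs}, add an arrow from each occupied site $x\ne\rho$ to every vertex
of $B(x)$. Define $Y$ as before, using the enlarged set of arrows. It again suffices to show that
$\EE|Y|<\infty$.

We now give each index $1\le i\le k$ of a chain a label in $\{*,0,1,2,\dots\}$. A labeled chain is
\emph{admissible} if, whenever $i$ has a label $j\ne*$, all vertices of $\{x_{i+1}\}\cup F_i$ are at
distance more than $2^j$ from $x_i$. Let $A'_0=A_0(x)$. For $1\le i\le k$, define the event $A_i'$ as
follows.
\begin{itemize}
\item If $i$ has label $*$, then $A_i'$ says that $\eta(x_i)\ge1$ and that $B(x_i)$ contains $x_{i+1}$
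but no vertex of $F_i$.
\item If $i$ has label $j\neq *$, then $A_i'$ says that $\eta(x_i)\in I_j$ and that $A_i(x)$ occurs.
\end{itemize}
Given $y\in Y$, take a shortest directed path from $\rho$ to $y$. Label $i$ with $*$ if
$x_{i+1}\in B(x_i)$, and otherwise with the index of the class containing $\eta(x_i)$. Since there are
no arrows from $x_i$ to $F_i$, this labeled chain is admissible and all the events $A_i'$ occur.

For a fixed labeled chain, the events $A'_0,\dots,A'_k$ are independent. If $i$ has label $j\neq *$,
then $\PP[A_i']\le\mu_jh_i(x)$ by a union bound and \eqref{eq:moments}. Suppose $i$ has label $*$. On
$A_i'$, a $d$-geodesic from $x_i$ to $x_{i+1}$ stays in $B(x_i)$ and so avoids $F_i$, which forces
$h_i(x)\ge e^{-m(x_i)}$. Therefore
\[
\1_{A_i'}\le h_i(x)\,e^{m(x_i)}\1\{\eta(x_i)\ge1\},
\]
and $\PP[A_i']\le5\varepsilon h_i(x)$. Let $U_*,U_0,U_1,\dots$ be the sets of chain vertices carrying
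each label. By \eqref{eq:trace},
\begin{equation}\label{eq:labeled}
\EE|Y|\le E_\rho\biggl[\sum(5\varepsilon)^{|U_*|}\prod_{j\ge0}\mu_j^{|U_j|}\biggr],
\end{equation}
where the sum is over the admissible labeled chains traced by the walk.

Fix the walk. Let $r=|\R|$, and let $\Lambda$ be the total length of the edges with both endpoints in
$\R$. Note that $r+2\Lambda\le w(\R)$. A traced labeled chain is determined by the subsets
$U_*,U_0,U_1,\dots$ of $\R$. If it is admissible, then the vertices of $U_j$ are at distance more than
$2^j$ from each other, and each is at distance more than $2^j$ from its successor, which lies in $\R$.
View the edges as line segments. Since $\R$ is connected, each vertex of $U_j$ begins a self-avoiding
arc of length $2^{j-1}$ along edges of $\R$, and these arcs are disjoint. Hence
$|U_j|\le2^{1-j}\Lambda$, and the sum in \eqref{eq:labeled} is at most
\[
(1+5\varepsilon)^r\prod_{j\ge0}\ \sum_{0\le n\le2^{1-j}\Lambda}\binom rn\mu_j^n.
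\]
Set $t_j=(1+2^j\mu_j)^{-1}$. Using $s/(1+s)\le\log(1+s)$ with $s=2^j\mu_j$, we get
\[
\sum_{0\le n\le2^{1-j}\Lambda}\binom rn\mu_j^n\le t_j^{-2^{1-j}\Lambda}(1+t_j\mu_j)^r
\le\exp\Bigl((r+2\Lambda)\,2^{-j}\log(1+2^j\mu_j)\Bigr).
\]
It follows that $\EE|Y|\le E_\rho e^{\kappa(\varepsilon)w(\R)}$, where
\[
\kappa(\varepsilon)=5\varepsilon+\sum_{j\ge0}2^{-j}\log\Bigl(1+\varepsilon\,2^j\exp\bigl(2^{1+j/2}\bigr)\Bigr).
\]
For $\varepsilon\le1$ the terms of this series are $O(2^{-j/2})$ uniformly in $\varepsilon$. By
dominated convergence, $\kappa(\varepsilon)\to0$ as $\varepsilon\to0$. Choosing $\varepsilon$ with
$\kappa(\varepsilon)\le c_0$ and applying \eqref{eq:weight} finishes the proof.
\end{proof}

We do not know whether the assumption on the tail of $\xi$ in case (ii) can be dropped. It remains to
prove the lemma. The decomposition below is from \cite{Virag}, and we include proofs of the properties
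we need.

\begin{proof}[Proof of Lemma~\ref{lem:anchored}]
Let $q=\iota/3$. There is $n_0$ such that $|\partial S|\ge2q|S|$ for every finite connected set
$S\ni\rho$ with $|S|\ge n_0$. For finite $S$, put $\Delta(S)=q|S|-|\partial S|$. Call a finite set $C$
a \emph{core} if $\Delta(S)<\Delta(C)$ for every proper subset $S$ of $C$. Taking $S=\emptyset$ shows
that every core satisfies $|\partial C|\le q|C|$. Each connected component of a core is a core, because
$\Delta$ is additive over sets with no edges between them.

The union of two cores $C$ and $C'$ is also a core. Indeed, $|\partial S|$ is submodular, so for every
finite $S$,
\[
\Delta(S\cup C)\ge\Delta(S)+\Delta(C)-\Delta(S\cap C)\ge\Delta(S),
\]
and the last inequality is strict unless $C\subseteq S$. If $S$ is a proper subset of $C\cup C'$, then
$\Delta(S)\le\Delta(S\cup C)\le\Delta(C\cup C')$, with at least one inequality strict.

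Let $O$ be the set of vertices that lie in no core. We first show that
\begin{equation}\label{eq:dense}
|S\cap O|\ge\frac qD\,|S|\qquad\text{for every finite connected $S\ni\rho$ with $|S|\ge n_0$.}
\end{equation}
For each vertex of $S\setminus O$, choose a connected core containing it, and let $C$ be the union of
these cores. Then $C$ is a core and $S\cup C$ is connected. Hence
\[
2q|S\cup C|\le|\partial(S\cup C)|\le|\partial C|+D|S\cap O|\le q|S\cup C|+D|S\cap O|,
\]
which gives \eqref{eq:dense}.

Next, write $e(S,S')$ for the number of edges between disjoint sets $S$ and $S'$. We show that
\begin{equation}\label{eq:ocean}
e(S,O\setminus S)\ge q|S|\qquad\text{for every finite }S\subseteq O.
\end{equation}
Let $C$ be a core containing all neighbors of $S$ that lie outside $O$. Among the subsets of $S\cup C$
that maximize $\Delta$, let $C'$ be minimal under inclusion. Then $C'$ is a core, so it avoids $S$ and
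is contained in $C$. Thus $\Delta(S\cup C)\le\Delta(C')\le\Delta(C)$, and so
\[
q|S|\le|\partial(S\cup C)|-|\partial C|=e(S,O\setminus S)-e(S,C).
\]
This proves \eqref{eq:ocean}.

For a finitely supported function $\varphi$, let
$\mathcal E(\varphi)=\sum_{xy}(\varphi(x)-\varphi(y))^2$, with the sum over all edges. Apply
\eqref{eq:ocean} to the sets $\{x\in O\colon\varphi(x)^2>t\}$, integrate over $t>0$, and use the
Cauchy--Schwarz inequality. This gives
\[
q\sum_{x\in O}\varphi(x)^2\le\sum_{xy\colon x,y\in O}\bigl|\varphi(x)^2-\varphi(y)^2\bigr|
\le\mathcal E(\varphi)^{1/2}\Bigl(2D\sum_{x\in O}\varphi(x)^2\Bigr)^{1/2}.
\]
With $\theta=q^2/(4D^2)<1$, we conclude that
\begin{equation}\label{eq:hardy}
\mathcal E(\varphi)\ge2\theta\sum_{x\in O}\deg x\;\varphi(x)^2.
\end{equation}
The set $O$ is nonempty by \eqref{eq:dense}, and \eqref{eq:hardy} shows that its vertices have positive
capacity. So the walk is transient.

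Let $H$ be a finite set containing $\rho$, and let $Q$ be the transition matrix of the walk killed on
leaving $H$. In the inner product weighted by degree, $Q$ is self-adjoint and
$\langle\varphi,(I-Q)\varphi\rangle=\mathcal E(\varphi)$ for $\varphi$ supported on $H$. Let $M$ be the
diagonal matrix with entries $1-\theta\1\{x\in O\}$ for $x\in H$. By \eqref{eq:hardy}, we have
$M-Q\ge\frac12(I-Q)>0$ as quadratic forms. Hence $(M-Q)^{-1}\le2(I-Q)^{-1}$ in the same sense.

The matrix $M^{-1/2}QM^{-1/2}$ has nonnegative entries, and all its eigenvalues are less than $1$. By
the Perron--Frobenius theorem its spectral radius is less than $1$, so
$(M-Q)^{-1}=\sum_{n\ge0}(M^{-1}Q)^nM^{-1}$. Compare the diagonal entries of $(M-Q)^{-1}$ and
$2(I-Q)^{-1}$ at $\rho$, and let $H$ increase to the whole graph. Writing $N_n$ for the number of times
$t\le n$ with $X_t\in O$, we obtain
\[
\sum_{n\ge0}E_\rho\bigl[(1-\theta)^{-N_n};\ X_n=\rho\bigr]\le2\sum_{n\ge0}P_\rho[X_n=\rho]<\infty.
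\]
At the last time $n$ with $X_n=\rho$, we have $N_n\ge|\R\cap O|$. Therefore
$E_\rho e^{\theta|\R\cap O|}<\infty$. By \eqref{eq:dense}, either $|\R|<n_0$ or
$|\R\cap O|\ge q|\R|/D$. The lemma follows, since $\theta q/D=(\iota/D)^3/108$.
\end{proof}

\end{document}
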